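\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Pb}{\overline{\mathcal{P}}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\BESQ}{{\tt BESQ}}

\title{\bf RAY--KNIGHT THEOREMS FOR TWO-SIDED\\ STABLE PROCESSES AND CHINESE RESTAURANTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

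\begin{abstract}
We prove Ray--Knight theorems for all strictly stable L\'evy processes with jumps of both signs. Mark each jump of a $\gamma$-stable process by a squared Bessel bridge of dimension $2+2\gamma$. After suitable stopping, the sum of the marks at a level is a squared Bessel process in the level. The ordered list of marks is a Markov branching process with explicit moments, and it determines the local time when $\gamma>1$. Such results were known for one-sided jumps, where they rest on a genealogical tree. The branching process is the scaling limit of a new up-down Chinese restaurant with splitting tables, which contains the chain of Rogers and Winkel and has a Ray--Knight representation of its own. As a corollary, the sum of the cubed speeds at which integrated Brownian motion crosses a level is a squared Bessel process.
\end{abstract}

\section{Introduction}

This paper concerns a family of continuous-time Markov chains on
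$$\Cc:=\big\{\big((a_1,b_1),\ldots,(a_k,b_k)\big)\colon k\ge0,\ a_j,b_j\in\NN_0\big\}$$
and the Ray--Knight theorems to which they lead. We read $c\in\Cc$ as a row of tables in a restaurant. The table $h=(a,b)$ seats one host, $a$ guests on the left and $b$ guests on the right, so $|h|:=a+b+1$ customers in all. We write $|c|$ for the total number of customers. Fix $0<\alpha,\beta\le1$ and $\theta\ge0$. The transitions are as follows, where $(a,b)$ is any table and $n=a+b+1$.
\begin{itemize}
\item A new guest turns $(a,b)$ into $(a+1,b)$ or into $(a,b+1)$, at respective rates
$$\frac{(a+1-\alpha)(a+1+\beta)}{a+1}\,\frac n{n+1}\qquad\mbox{and}\qquad\frac{(b+1-\beta)(b+1+\alpha)}{b+1}\,\frac n{n+1}.$$
\item At rate $\alpha\beta n/((a+1)(b+1))$, a new host splits $(a,b)$ into the adjacent tables $(a,0),(0,b)$.
\item At rate $\theta$, a new host opens a table $(0,0)$ at the left end of the row.
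\item If $n\ge2$, a departure turns $(a,b)$ into $(a-1,b)$ or into $(a,b-1)$, at respective rates $an/(n-1)$ and $bn/(n-1)$. A table $(0,0)$ is removed at rate 1.
\end{itemize}
We call this chain the \emph{two-sided up-down ordered Chinese Restaurant Process}, or \emph{up-down oCRP$(\alpha,\beta,\theta)$}. Arrivals are \emph{up-steps} and departures are \emph{down-steps}. Since $(a+1-\alpha)(a+1+\beta)=(a+1)(a+1+\beta-\alpha)-\alpha\beta$, the rates in the first two bullet points add up to $n$. Hence the total number of customers moves from $m$ to $m+1$ at rate $m+\theta$ and to $m-1$ at rate $m$.

If $\beta=1$ and there are initially no guests on the right, none ever arrive. We then recover the up-down oCRP$(\alpha,\theta)$ of Rogers and Winkel \cite{RW}, which is based on the ordered restaurant of Pitman and Winkel \cite{PW}. Rogers and Winkel read that chain off the levels of a spectrally positive L\'evy process with marked jumps, and they conjectured scaling limits. Such limits were obtained by Rivera-Lopez and Rizzolo \cite{RLR} and by Shi and Winkel \cite{SW}. The continuum theory is due to Forman, Pal, Rizzolo and Winkel \cite{FPRW0,FPRWA,FPRWB}, with a precursor in work of Bertoin \cite{Ber90}. They mark the jumps of a spectrally positive stable process by squared Bessel excursions. The marks met at level $y$ then form a Markov process in $y$, their sum is a squared Bessel process, and the small marks determine the local time. This is the basis of their construction of the Aldous diffusion \cite{FPRWAD}.

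These results extend the theorems of Ray and Knight for Brownian motion, see \cite[Section XI.2]{RY}, to processes whose local time is not Markovian in the level \cite{EK93}. Other such extensions are due to Xu \cite{Xu} and to Contreras and Rivero \cite{CR}; see also A\"id\'ekon, Shi and Wang \cite{ASW}. All of these works need jumps of one sign. The path is then the contour of a splitting tree \cite{Lambert}, or a limit of such contours, and each jump is an individual who reproduces independently of the others. With jumps of both signs, this genealogy is lost. Isomorphism theorems relate the local times of symmetric processes to Gaussian fields \cite{EKMRS}, but do not provide a Markovian evolution in the level.

We show that one-sidedness is not needed. In the two-sided case, the individual that branches is a \emph{pair} of jumps, an upward crossing together with the next downward crossing. The two groups of guests at a table are the discrete version of this pair.

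\subsection{Main results}

Consider the birth-and-death chain that moves from $a\ge0$ to $a+1$ at rate $a+1-\alpha$ and to $a-1$ at rate $a+\beta$, until it is absorbed in $-1$. We call it the \emph{ascending chain}. Exchanging $\alpha$ and $\beta$ gives the \emph{descending chain}. We build a \emph{zigzag} as follows. It starts at level 0 and rises at unit speed while an ascending chain runs from state $a$. When that chain is absorbed, it falls at unit speed while a descending chain runs from state 0. Then it rises with a new ascending chain run from state 0, and so on, until it returns to level 0. The current state of the running chain is its \emph{mark}.

An \emph{arch above $y$} is a maximal time interval on which a path is strictly above $y$. For each arch of the zigzag, record the marks at its two ends. Listing these pairs from left to right gives the \emph{skewer} $\Ss^y\in\Cc$, which we take right-continuous in $y$. See Figure \ref{fig}.

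\begin{figure}[t]\centering
\begin{tikzpicture}[scale=0.85]
\draw[->] (-0.3,0)--(10,0);
\draw[thick] (0,0)--(2.2,2.2)--(3.6,0.8)--(5.6,2.8)--(6.4,2)--(6.9,2.5)--(9.4,0);
\draw[dashed] (-0.3,1.5) node[left]{$y$}--(10,1.5);
\foreach \x in {1.5,2.9,4.3,7.9} \fill (\x,1.5) circle (2pt);
\node[above left] at (1.5,1.5) {$a_1$};
\node[above right] at (2.8,1.5) {$b_1$};
\node[above left] at (4.4,1.5) {$a_2$};
\node[above right] at (7.9,1.5) {$b_2$};
\node[below] at (0,0) {$a$};
\node[below] at (9.4,0) {$b$};
\end{tikzpicture}
\caption{A zigzag with $\Ss^0=((a,b))$ and $\Ss^y=((a_1,b_1),(a_2,b_2))$.}\label{fig}
\end{figure}

\begin{thm}\label{thm:zigzag} Let $0<\alpha,\beta\le1$ and write $(x)_n=x(x+1)\cdots(x+n-1)$. The zigzag with initial mark $a$ returns to level 0 almost surely, and its final mark is $b$ with probability
\begin{equation}\label{eq:discexit}
\frac{\beta\,(1+\beta)_a(1-\beta)_b}{a!\,b!\,(a+b+1)}.
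\end{equation}
Given the final mark $b$, the process $(\Ss^y)_{y\ge0}$ is an up-down oCRP$(\alpha,\beta,0)$ starting from $((a,b))$.
\end{thm}

For $\beta=1$ the descents are exponential with rate $\alpha$. Drawing the ascents as jumps, we recover \cite[Theorem 1.2]{RW}.

We turn to the continuum. Throughout, $\BESQ_x(\delta)$ denotes the diffusion with generator $x\partial_x^2+\frac\delta2\partial_x$ starting from $x$. This is one half of the usual squared Bessel process of dimension $\delta$.

Let $0<\alpha,\beta<1$ and $\gamma:=\alpha+\beta$. Let $X$ be a strictly stable process of index $\gamma$ with $\PP(X_1>X_0)=\alpha/\gamma$. Up to linear time changes, these are \emph{all} strictly stable processes with jumps of both signs. Given $X$, attach to each jump time $t$ an independent \emph{mark} $f_t\colon\RR\to[0,\infty)$. On the interval between $X_{t-}$ and $X_t$, it is a $\BESQ(2+2\gamma)$ bridge from 0 to 0, and elsewhere it vanishes. We consider three settings.
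\begin{itemize}
\item[(i)] An initial mark $(f_0(y))_{y\ge0}$ is a $\BESQ_x(2-2\gamma)$ process, $x>0$, absorbed in 0 at level $\zeta$. We take $X_0=\zeta$ and $T=\inf\{t\colon X_t<0\}$.
\item[(ii)] We take $\gamma>1$, $X_0=0$ and $T=\inf\{t\colon L^0_t>1\}$, where $(L^y_t)$ are the occupation densities of $X$.
\item[(iii)] The process $X$ starts from 0 and is conditioned to stay positive, and $T=\infty$.
\end{itemize}
Our central result concerns the \emph{total mass} $M^y:=\sum_{t\le T}f_t(y)$.

\begin{thm}\label{thm:mass} The process $(M^y)_{y\ge0}$ is almost surely finite and continuous. In settings {\rm(i)} and {\rm(ii)}, it is a $\BESQ(0)$ process. In setting {\rm(iii)}, it is a $\BESQ_0(2+2\beta-2\alpha)$ process.
\end{thm}

For every symmetric stable process, the dimensions are therefore 0 and 2, just as for the local times of Brownian motion and of the three-dimensional Bessel process. When $\alpha=\beta=1/6$, the marks arise without any extra randomness.

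\begin{cor}\label{cor:langevin} Let $B$ be a Brownian motion with $B_0>0$, let $Y_t=\int_0^tB_s\,ds$, and let $T$ be the first return time of $Y$ to 0. Then
$$\frac29\sum_{t\le T\colon Y_t=y}|B_t|^3,\qquad y\ge0,\qquad\mbox{is a $\BESQ(0)$ process.}$$
\end{cor}

Behind Theorem \ref{thm:mass} lies the scaling limit of our chain. Let $\Pp$ be the set of countable, totally ordered families $\xi=((x_i,x_i'))_{i\in I}$ of \emph{blocks} in $[0,\infty)^2\setminus\{(0,0)\}$ with finite mass $\|\xi\|:=\sum_i(x_i+x_i')$, up to order isomorphism. These are interval partitions in which each interval has a left and a right part. For $c=((a_j,b_j))_{1\le j\le k}\in\Cc$, put
\begin{equation}\label{eq:mc}
m_c(\xi):=\sum_{i_1<\cdots<i_k}\ \prod_{j=1}^k(x_{i_j}+x'_{i_j})\,(x_{i_j})^{a_j}(x'_{i_j})^{b_j}.
\end{equation}
We will see that these moments determine $\xi$. We identify $\xi$ with its moments and let $\Pb$ be the closure of $\Pp$ in $\RR^\Cc$. We rescale $c\in\Cc$ to $\iota_nc:=\big(\frac1n(a_j+\frac12),\frac1n(b_j+\frac12)\big)_{1\le j\le k}\in\Pp$.

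\begin{thm}\label{thm:limit} For all $0<\alpha,\beta\le1$ and $\theta\ge0$, there is a Feller semigroup $(\mathsf P_t)$ on $\Pb$, determined by the explicit moment formulae \eqref{eq:block} and \eqref{eq:Pt}, with the following property. If $\Ss_n$, $n\ge1$, are up-down oCRP$(\alpha,\beta,\theta)$ and $\iota_n\Ss_n^0$ converges in distribution, then $(\iota_n\Ss_n^{ny})_{y\ge0}$ converges in distribution under the Skorokhod topology to a Markov process with semigroup $(\mathsf P_t)$. The mass of the limit is a $\BESQ(2\theta)$ process.
\end{thm}

Define the \emph{skewer} $\Ss^y$ of the marked stable process as the list of the pairs $(f_\sigma(y),f_\tau(y))$, where $\sigma<\tau$ run from left to right through the endpoints of the finite arches above $y$ in $[0,T]$.

\begin{thm}\label{thm:skewer} In settings {\rm(i)} and {\rm(ii)}, the skewer process $(\Ss^y)_{y\ge0}$ is Markovian, with the semigroup $(\mathsf P_t)$ of parameters $(\alpha,\beta,0)$. If $\gamma>1$, then for each $y\ge0$, almost surely,
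\begin{equation}\label{eq:diversity}
L^y_T=\frac{\gamma-1}{\kappa}\,\lim_{\varepsilon\downarrow0}\varepsilon^{\gamma-1}\,\#\{(x,x')\in\Ss^y\colon x>\varepsilon\},
\end{equation}
where $\kappa:=\Gamma(\gamma)^2\sin(\pi\alpha)/\pi$ when $X$ is normalised as in \eqref{eq:levy}.
\end{thm}

The marks and the skewer are taken from \cite{FPRWA}. What is new is that they remain exactly solvable in the presence of negative jumps. The reason is a cancellation of Gamma functions in Lemma \ref{lem:exit}: the two masses of an arch interact only through a factor $1/(x+x')$. The moments \eqref{eq:mc} are designed to remove this factor.

\subsection{Structure}

Section \ref{sec:discrete} deals with the discrete model. It proves Theorem \ref{thm:zigzag}, develops the algebra of up-steps and derives a sampling formula. Section \ref{sec:limits} contains the proofs of Theorems \ref{thm:mass}, \ref{thm:limit} and \ref{thm:skewer}, and of Corollary \ref{cor:langevin}.

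\section{Proof of Theorem \ref{thm:zigzag} and analysis of the chain}\label{sec:discrete}

We prove Theorem \ref{thm:zigzag} in Section \ref{sec:zigzag} by comparing likelihoods. Section \ref{sec:algebra} gives the algebraic identities used in the rest of the paper. In Section \ref{sec:sampling} we compute the law of the restaurant after $n$ up-steps. From now on, a hat indicates that $\alpha$ and $\beta$ are exchanged.

\subsection{Proof of Theorem \ref{thm:zigzag}}\label{sec:zigzag}

\begin{proof}[Proof of Theorem \ref{thm:zigzag}]
A \emph{history} is a finite sequence of transitions leading from $((a,b))$ to the empty row, together with their levels $0<y_1<\cdots<y_m$ and a record of the table affected by each. Reading a finite zigzag from bottom to top gives a history: a change of mark adds or removes a guest, a peak removes a table $(0,0)$, and a valley splits a table. This is a bijection between histories and zigzags from mark $a$ to mark $b$ in which no two events share a level.

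Along the zigzag, each holding time is plus or minus the difference of the levels of two successive events. So the map from holding times to levels has Jacobian $\pm1$. In particular ties have probability zero, and we may compare densities in $(y_1,\ldots,y_m)$.

The density of the zigzag is the product of the rates of its events, times an exponential factor. Two strands with marks $a'$ and $b'$ have combined jump rate
$$(2a'+1+\beta-\alpha)+(2b'+1+\alpha-\beta)=2(a'+b'+1).$$
The exponential factor is therefore $\exp(-2\int_0^\infty|\Ss^y|\,dy)$, the same as for the up-down chain.

A complete descent starts and ends with mark 0, so the product of its rates does not change when its changes of mark are read upwards. For the last descent, the true product is $(1-\beta)_b/(1+\alpha)_b$ times the product read upwards. Apart from this factor, each change of mark thus contributes the rate of the ascending or descending chain for the change seen when going up. Each peak contributes $\beta$ and each valley contributes $\alpha$. Now set
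$$\eta(a,b):=\frac{\beta\,(1+\beta)_a(1+\alpha)_b}{a!\,b!\,(a+b+1)},\qquad\eta(h_1,\ldots,h_k):=\prod_{j=1}^k\eta(h_j).$$
With $n=a+b+1$, we have
\begin{align*}
(a+1-\alpha)\frac{\eta(a+1,b)}{\eta(a,b)}&=\frac{(a+1-\alpha)(a+1+\beta)}{a+1}\frac n{n+1},&(a+\beta)\frac{\eta(a-1,b)}{\eta(a,b)}&=\frac{an}{n-1},\\
\alpha\,\frac{\eta(a,0)\eta(0,b)}{\eta(a,b)}&=\frac{\alpha\beta n}{(a+1)(b+1)},&\frac\beta{\eta(0,0)}&=1,
\end{align*}
and likewise for changes of $b$. So the rate of every transition $c\to c'$ of the up-down chain is the contribution of the corresponding event multiplied by $\eta(c')/\eta(c)$. These ratios telescope. Hence the density of the zigzag equals that of the history times $\eta(a,b)(1-\beta)_b/(1+\alpha)_b$, which is \eqref{eq:discexit}.

For $\theta=0$ the number of customers is a critical branching process, so the density of histories has total mass 1. Finally, \eqref{eq:discexit} sums to 1 over $b$, because
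$$\sum_{b\ge0}\frac{(1-\beta)_b}{b!\,(a+b+1)}=\int_0^1t^a(1-t)^{\beta-1}dt=\frac{a!}{\beta(1+\beta)_a}.$$
This proves all the claims.
\end{proof}

Tables evolve independently. General initial states and $\theta>0$ are therefore represented by concatenating independent zigzags, as in \cite[Section 2.4]{RW}.

\subsection{Up and down operators}\label{sec:algebra}

We treat tables as letters and elements of $\Cc$ as words, and consider formal series $v=\sum_cv_c\,c$, multiplied by concatenation. The empty word is the unit 1, and we abbreviate $o:=(0,0)$. Put
$$\lambda_a:=(a-\alpha)(a+\beta),\qquad\Lambda_a:=\lambda_1\cdots\lambda_a,\qquad w(a,b):=\frac1{a!\,b!\,(a+b+1)},$$
and extend $w$ multiplicatively to words. Define derivations $U$, $D$ and $N$ by their values on letters:
\begin{align*}
U(a,b)&:=\lambda_{a+1}(a+1,b)+\hat\lambda_{b+1}(a,b+1)+\alpha\beta\,(a,0)(0,b),\\
D(a,b)&:=\mathbf 1_{\{a\ge1\}}(a-1,b)+\mathbf 1_{\{b\ge1\}}(a,b-1)\quad\mbox{for }(a,b)\neq o,\qquad Do:=1,
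\end{align*}
and $Nh:=|h|h$. We apply $D$ only to finite sums. Let $U_\theta v:=Uv+\theta\,ov$. Since $U_\theta$ raises $|c|$ by one, $e^{tU_\theta}$ is well-defined on formal series, with nonnegative coefficients for $t\ge0$. Since $U$ is a derivation, $e^{tU}$ is multiplicative.

Write $c^*:=c/w(c)$. Comparison with the rates in the introduction shows that
\begin{equation}\label{eq:rates}
U_\theta c^*=\sum_{d}q^\uparrow(c,d)\,d^*\qquad\mbox{and}\qquad Dc^*=\sum_dq^\downarrow(c,d)\,d^*,
\end{equation}
where $q^\uparrow$ and $q^\downarrow$ are the rates of up-steps and down-steps. We need the series
$$\phi(x,x'):=1+\sum_{a,b}(x+x')x^a(x')^b\,(a,b),\qquad\Phi(\xi):=\prod_{i\in I}\phi(x_i,x_i')=\sum_cm_c(\xi)\,c,$$
and the discrete analogue $\Psi(c):=e^Dc^*$. In terms of falling factorials,
\begin{equation}\label{eq:Psi}
\Psi(c)=\prod_{j=1}^k\Big(1+\sum_{a,b}(a_j+b_j+1)\,a_j^{\downarrow a}\,b_j^{\downarrow b}\,(a,b)\Big).
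\end{equation}
Let $\chi$ be the algebra homomorphism into power series in $z$ with $\chi(c)=w(c)z^{|c|}$. By the binomial theorem and Vandermonde's identity,
\begin{equation}\label{eq:chiPhi}
\chi(\Phi(\xi))=e^{z\|\xi\|}\qquad\mbox{and}\qquad\chi(\Psi(c))=(1+z)^{|c|}.
\end{equation}
Finally, define polynomials by $p_0:=1$ and
$$p_a(x,t):=x^a+\lambda_a\int_0^tp_{a-1}(x,s)\,ds,\qquad J_t(b,a):=\alpha\beta\,\frac{\hat\Lambda_b\Lambda_a}{b!\,a!}\,\frac{t^{a+b+1}}{a+b+1}.$$

\begin{lem}\label{lem:algebra}
\begin{itemize}
\item[\rm(a)] We have $\chi U_\theta=(z^2\partial_z+\theta z)\chi$. Hence $\chi(e^{tU_\theta}v)(z)=(1-tz)^{-\theta}\chi(v)\big(z/(1-tz)\big)$.
\item[\rm(b)] An up-down oCRP$(\alpha,\beta,\theta)$ starting from $c$ satisfies $\EE\,\Psi(\Ss^t)=e^{tU_\theta}\Psi(c)$.
\item[\rm(c)] For $k\ge1$, the coefficient of $c=((a_j,b_j))_{1\le j\le k}$ in $e^{tU}\phi(x,x')$ is
\begin{equation}\label{eq:block}
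(x+x')\,p_{a_1}(x,t)\prod_{j=1}^{k-1}J_t(b_j,a_{j+1})\ \hat p_{b_k}(x',t).
\end{equation}
\end{itemize}
\end{lem}

The proof of (b) uses an $\mathfrak{sl}_2$ commutation relation. This technique goes back to Kerov; see \cite{Okounkov,Petrov,FRL} for other up-down chains.

\begin{proof}
(a) We have $\chi(c^*)=z^{|c|}$, and the total rate of up-steps from $c$ is $|c|+\theta$. Now apply \eqref{eq:rates} and solve the resulting first-order equation.

(b) In $(DU-UD)(a,b)$, all words other than $(a,b)$ cancel, and there remains
$$(\lambda_{a+1}-\lambda_a+\hat\lambda_{b+1}-\hat\lambda_b)\,(a,b)=2(a+b+1)\,(a,b).$$
For $a=0$, the term $-\lambda_0=\alpha\beta$ comes from deleting the first letter of $(0,0)(0,b)$, and similarly for $b=0$. A commutator of derivations is a derivation, so $[D,U]=2N$. Also $[D,N]=D$, whence $e^{-D}Ue^D=U-2N+D$. As $e^D(ov-v)=o\,e^Dv$, we obtain
$$e^D(U_\theta+D-2N-\theta)=U_\theta e^D.$$
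By \eqref{eq:rates}, this says that the generator of the chain maps $\Psi$ to $U_\theta\Psi$. Each coefficient of $\Psi(c)$ is bounded by a power of $|c|$, and a linear birth-and-death process has moments of all orders, locally uniformly in time. So $\frac d{dt}\EE\Psi(\Ss^t)=U_\theta\EE\Psi(\Ss^t)$. This triangular system has a unique solution.

(c) The coefficient of $c$ in $Uv$ is a sum of three kinds of term:
\begin{itemize}
\item $\lambda_{a_j}v_d$, where $d$ is $c$ with some $a_j\ge1$ lowered by one;
\item $\hat\lambda_{b_j}v_d$, where $d$ is $c$ with some $b_j\ge1$ lowered by one;
\item $\alpha\beta v_d$, where $b_j=a_{j+1}=0$ and $d$ has letters $j$ and $j+1$ merged into $(a_j,b_{j+1})$.
\end{itemize}
On the other hand, $\partial_tp_a=\lambda_ap_{a-1}$ and $\partial_tJ_t(0,0)=\alpha\beta$, while for $a+b\ge1$,
$$\partial_tJ_t(b,a)=\lambda_aJ_t(b,a-1)+\hat\lambda_bJ_t(b-1,a).$$
Here terms with a negative index are omitted. By the product rule, the series with constant term 1 and coefficients \eqref{eq:block} solves $\partial_tv=Uv$. It equals $\phi(x,x')$ at $t=0$.
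\end{proof}

\subsection{A three-parameter sampling formula}\label{sec:sampling}

\begin{prop}\label{prop:sampling} Let $\theta>0$ and $\omega(a,b):=\Lambda_a\hat\Lambda_b/((a!\,b!)^2(a+b+1))$. Perform $n$ up-steps from the empty row and list the tables in uniformly random order. The list $(h_j)=((a_j,b_j))_{1\le j\le k}$, with $n$ customers in all, has probability
\begin{equation}\label{eq:sampling}
\frac{n!\,(\alpha\beta)^k}{k!\,(\theta)_n}\prod_{j=1}^k\omega(h_j)\sum_{\sigma\in S_k}\Big(\frac\theta{\alpha\beta}\Big)^{{\rm cycles}(\sigma)}\prod_{j=1}^k\frac1{b_j+a_{\sigma(j)}+1}.
\end{equation}
\end{prop}

\begin{proof}
Let $q(c)$ be the probability that $|c|-1$ up-steps with $\theta=0$ lead from $o$ to $c$. By \eqref{eq:rates}, $e^Uo=\sum_cq(c)c^*$. Dividing \eqref{eq:block} by $x+x'$ and letting $x,x'\to0$ gives
$$q(c)=\frac{b_k+a_1+1}{\alpha\beta}\prod_{j=1}^kA(h_j,h_{j+1}),\qquad\mbox{where }A\big((a,b),(a',b')\big):=\frac{\alpha\beta\,\omega(a,b)}{b+a'+1}$$
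and $h_{k+1}=h_1$. Now let $\theta>0$, and group together the descendants of each table opened at the left end. The group sizes follow the Ewens$(\theta)$ seating rule \cite[Section 3.1]{CSP}. Given their sizes, the groups are independent with laws given by $q$. Attach commuting variables $t_h$ to the tables. Then
$$\sum_{n\ge0}\frac{(\theta)_n}{n!}\,\EE\prod_{\text{tables }h\text{ after }n\text{ steps}}t_h=\exp\Big(\theta\sum_{k\ge1}\sum_{c=(h_1,\ldots,h_k)}\frac{q(c)}{|c|}\,t_{h_1}\cdots t_{h_k}\Big).$$
Averaging over the $k$ cyclic shifts of $c$ replaces $b_k+a_1+1$ by $|c|/k$. The exponent becomes $\frac\theta{\alpha\beta}\sum_k\frac1k\sum_c\prod_jt_{h_j}A(h_j,h_{j+1})$, and the exponential formula yields \eqref{eq:sampling}.
\end{proof}

\begin{rem} Formula \eqref{eq:sampling} contains two classical families. For $\beta=1$, all $b_j$ vanish and the sum over $\sigma$ equals $(\theta/\alpha)_k/\prod_j|h_j|$. This gives the Ewens--Pitman formula \cite[Section 3.2]{CSP}.

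Next, regard \eqref{eq:sampling} as a rational function and substitute $\alpha=-z$, $\beta=z'$ and $\theta=zz'$, which is outside our probabilistic range. The sum over $\sigma$ becomes $(-1)^k$ times a determinant. Adding up the $(k!)^2$ lists with given sets $\{a_j\}$ and $\{b_j\}$, we find
$$\frac{n!\,(zz')^k}{(zz')_n}\prod_{j=1}^k\frac{(1+z)_{a_j}(1+z')_{a_j}(1-z)_{b_j}(1-z')_{b_j}}{(a_j!\,b_j!)^2}\ \det\Big[\frac1{a_i+b_j+1}\Big]^2.$$
This is the $z$-measure of the Young diagram with Frobenius coordinates $(a_j\,|\,b_j)$; see \cite{BO}.
\end{rem}

\section{Scaling limits and stable processes}\label{sec:limits}

Section \ref{sec:prel} collects known facts, and Section \ref{sec:prooflimit} proves Theorem \ref{thm:limit}. The main computation is in Section \ref{sec:clade}. It is applied in Section \ref{sec:proofs} to prove Theorems \ref{thm:mass} and \ref{thm:skewer}. We treat integrated Brownian motion in Section \ref{sec:conseq}.

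\subsection{Results needed from the literature}\label{sec:prel}

\subsubsection{Stable processes}

We refer to \cite[Chapters V, VI and VIII]{Ber} and \cite{KP}. We normalise $X$ to have L\'evy measure
\begin{equation}\label{eq:levy}
\frac{\Gamma(1+\gamma)}\pi\big(\sin(\pi\alpha)\mathbf 1_{\{u>0\}}+\sin(\pi\beta)\mathbf 1_{\{u<0\}}\big)|u|^{-1-\gamma}du.
\end{equation}
The process oscillates, enters both half-lines immediately, and does not creep in either direction. The density of $X_t-X_0$ is bounded by a constant times $t^{-1/\gamma}$. If $\gamma>1$, the local times are jointly continuous and $L^0_\infty=\infty$. The Green function of $X$ killed on entering $(-\infty,0)$ is
\begin{equation}\label{eq:green}
G(u,v)=\int_0^{u\wedge v}\frac{(u-r)^{\beta-1}}{\Gamma(\beta)}\,\frac{(v-r)^{\alpha-1}}{\Gamma(\alpha)}\,dr.
\end{equation}
Up to a constant factor this is \cite[Theorem VI.20]{Ber}. The factor must be 1, since the kernel in Lemma \ref{lem:exit} below has total mass 1.

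The process conditioned to stay positive \cite{Chaumont} is the $h$-transform of the killed process by $h(u)=u^\beta$. We write $\PP^\uparrow_u$ for its law. It is self-similar, tends to $\infty$, and can be started from 0, after which it is strictly positive. For $v>y$, it stays above $y$ under $\PP_v^\uparrow$ with probability $((v-y)/v)^\beta$. Given this event, $X-y$ has law $\PP^\uparrow_{v-y}$.

\subsubsection{Squared Bessel processes}

We refer to \cite{GY,PY} and \cite[Chapter XI]{RY}. Under $\mathbf E_x$, let $Z$ be a $\BESQ_x(2-2\gamma)$ process absorbed at its hitting time $\zeta$ of 0. Its semigroup on $(0,\infty)$ is symmetric with respect to $x^{-\gamma}dx$, and $\sup_{s\le t}Z_s$ has moments of all orders. The density and moments of $\zeta$ are
\begin{equation}\label{eq:zeta}
\ell_x(t)=\frac{x^\gamma t^{-1-\gamma}e^{-x/t}}{\Gamma(\gamma)},\qquad\mathbf E_x\zeta^s=\frac{\Gamma(\gamma-s)}{\Gamma(\gamma)}\,x^s\quad\mbox{for }{\rm Re}\,s<\gamma.
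\end{equation}
Given $\zeta=t$, the process $Z$ is a $\BESQ(2+2\gamma)$ bridge from $x$ to 0 of length $t$. A $\BESQ(2+2\gamma)$ bridge from 0 to 0 of length $u+v$ is invariant under time reversal, and its maximum has an exponential tail. Its value at time $u$ is Gamma distributed with shape $1+\gamma$ and scale $uv/(u+v)$. For $\theta\ge0$, the value of $\BESQ_x(2\theta)$ at time $t$ has moment generating function
\begin{equation}\label{eq:mgf}
(1-tz)^{-\theta}\exp\big(xz/(1-tz)\big),\qquad z<1/t.
\end{equation}

\subsection{Proof of Theorem \ref{thm:limit}}\label{sec:prooflimit}

We begin with the state space, which we treat as in the theory of composition structures \cite{Gnedin}. Given $\xi\in\Pp$, seat a Poisson number of customers with mean $r(x_i+x_i')$ in block $i$. Let one of them be the host, and let each of the others sit on the left with probability $x_i/(x_i+x_i')$. The occupied blocks form the row $c$ with probability $e^{-r\|\xi\|}r^{|c|}w(c)m_c(\xi)$. As $r\to\infty$, the numbers of left and right guests divided by $r$ converge in mean to $(x_i,x_i')_{i\in I}$ in $\ell^1$. So the moments determine $\xi$.

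We have $0\le m_c\le\|\cdot\|^{|c|}$ and $m_o=\|\cdot\|$. Hence $\Pb$ is locally compact, and the sets $\{\|\xi\|\le K\}$ are compact.

\begin{lem}\label{lem:determ} Let $\xi$ be a random element of $\Pb$ such that the power series $\chi(\EE\Phi(\xi))$ has a positive radius of convergence. Then $\EE\Phi(\xi)$ determines the law of $\xi$.
\end{lem}

\begin{proof}
The span of the functions $(x+x')x^a(x')^b$ is closed under products. Splitting a product of two sums \eqref{eq:mc} according to how the indices interlace, we see that the span of the $m_c$ is an algebra. So all the numbers $\EE[\|\xi\|^jm_c(\xi)]$ are determined. By \eqref{eq:chiPhi}, $\|\xi\|$ has an exponential moment, so analytic continuation determines $\EE[e^{-r\|\xi\|}m_c(\xi)]$ for all $r>0$. By the Stone--Weierstrass theorem, the functions $e^{-r\|\cdot\|}m_c$ span a dense subspace of $C_0(\Pb)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
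Comparing \eqref{eq:mc} and \eqref{eq:Psi} factor by factor gives, for each $d\in\Cc$,
$$\big|m_d(\iota_nc)-n^{-|d|}\Psi(c)_d\big|\le C_d\,n^{-1}(1+\|\iota_nc\|)^{|d|}.$$
Finite families are dense in $\Pb$, so every $\xi\in\Pb$ is the limit of some sequence $\iota_nc_n$. Take any such sequence and start $\Ss_n$ from $c_n$. By Lemma \ref{lem:algebra}(a),(b) and \eqref{eq:chiPhi}, every moment of $\|\iota_n\Ss_n^{nt}\|$ is bounded in $n$. Since $n^{-N}e^{ntU_\theta}=e^{tU_\theta}n^{-N}$, it follows that $\EE\Phi(\iota_n\Ss_n^{nt})\to e^{tU_\theta}\Phi(\xi)$ coefficientwise.

The moment bounds give tightness and uniform integrability. By Lemmas \ref{lem:algebra}(a) and \ref{lem:determ}, there is only one limit point. Hence $\iota_n\Ss_n^{nt}$ converges in distribution to the unique law $\mathsf P_t(\xi,\cdot)$ with
\begin{equation}\label{eq:Pt}
\int\mathsf P_t(\xi,d\xi')\,\Phi(\xi')=e^{tU_\theta}\Phi(\xi).
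\end{equation}
The same argument shows that $\mathsf P_t(\xi,\cdot)$ is weakly continuous in $(t,\xi)$. The semigroup property follows from \eqref{eq:Pt} and Lemma \ref{lem:determ}.

Applying $\chi$ to \eqref{eq:Pt} shows that the mass has the $\BESQ(2\theta)$ transition kernel \eqref{eq:mgf}. It has mean $\|\xi\|+\theta t$ and variance $2t\|\xi\|+\theta t^2$. For the rescaled chain, the mean is the same and the variance is larger by $\theta t/n$. In both cases, the mass at time $t$ tends to infinity in probability with the initial mass. In particular, $(\mathsf P_t)$ is Feller. By passing to subsequences along which $\iota_nc$ either converges or has diverging mass, we also obtain
$$\sup_{c\in\Cc}\big|\EE_c\,g(\iota_n\Ss^{nt})-\mathsf P_tg(\iota_nc)\big|\to0\qquad\mbox{for all }g\in C_0(\Pb),\ t\ge0.$$
Such uniform convergence to a Feller semigroup, together with convergence of the initial laws, implies convergence under the Skorokhod topology \cite[Theorem 4.2.11]{EKbook}.
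\end{proof}

\subsection{The skewer of a single arch}\label{sec:clade}

A jump \emph{crosses} $y$ if $y$ lies strictly between its endpoints, and we then call $f_t(y)$ its \emph{mass} at $y$. Our first lemma is the two-sided version of the mid-spindle Markov property of \cite{FPRWA}. Recall that $\kappa=\Gamma(\gamma)^2\sin(\pi\alpha)/\pi$.

\begin{lem}\label{lem:cross} When $X$ is at $y-u$, $u>0$, jumps that cross $y$ with mass in $dx$ occur at rate $\kappa x^{-\gamma}\ell_x(u)\,dx$. Given $u$, $x$ and the part of the mark below $y$, the part above $y$ is distributed as $Z$ under $\mathbf E_x$, and $X_t-y$ is its absorption time. The mirror image of this statement holds for downward crossings, with $\hat\kappa$ in place of $\kappa$.
\end{lem}

\begin{proof}
Multiply the density \eqref{eq:levy} at $u+v$ by the Gamma density of the bridge at time $u$. The intensity of a mass in $dx$ and an overshoot in $dv$ is then
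$$\frac{\sin(\pi\alpha)}\pi\,x^\gamma(uv)^{-1-\gamma}e^{-x/u-x/v}\,dx\,dv=\kappa\,x^{-\gamma}\ell_x(u)\ell_x(v)\,dx\,dv.$$
Given $u$, $v$ and $x$, the two parts of the mark are independent bridges. A bridge from $x$ to 0 whose length has density $\ell_x$ is a copy of $Z$.
\end{proof}

Suppose a crossing is selected using only the past and the part of its mark traversed before reaching $y$. By the lemma and the compensation formula, the rest of the marked path depends on this information only through the mass at $y$. The same holds term by term in sums over crossings. For the initial mark in setting (i), it holds by the Markov property of $Z$.

\begin{lem}\label{lem:regular} In settings {\rm(i)} and {\rm(ii)}, the following hold, also if $T$ is replaced by a constant in {\rm(a)}.
\begin{itemize}
\item[\rm(a)] Almost surely, $\sum_{t\le T}f_t(y)$ converges locally uniformly in $y\ge0$.
\item[\rm(b)] For fixed $y\ge0$, almost surely, the crossings of $y$ occur exactly at the endpoints of the arches above $y$. In particular, $\|\Ss^y\|=M^y$.
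\end{itemize}
Here the initial mark in {\rm(i)} counts as an upward crossing of all levels in $[0,\zeta)$.
\end{lem}

\begin{proof}
(a) It suffices to work on a fixed time interval. Jumps of absolute size in $(2^{-k-1},2^{-k}]$, which we call $k$-jumps, occur at rate $C2^{k\gamma}$. By scaling and the Borel--Cantelli lemma, their marks are all bounded by $k^22^{-k}$ when $k$ is large.

For an interval $I$ of length $3\cdot2^{-k}$ and any starting point,
$$\PP(X_s\in I)\le\min\big(1,C2^{-k}s^{-1/\gamma}\big)\le C'2^{-k\gamma/2}s^{-1/2}.$$
So the expected number of $k$-jumps starting in $I$ is at most some integer $n_k=O(2^{k\gamma/2})$. By Markov's inequality and the strong Markov property, there are more than $4kn_k$ of them with probability at most $4^{-k}$. Take a union bound over $O(2^k)$ intervals. For large $k$, no level in a given bounded set is crossed by more than $4kn_k$ of the $k$-jumps. Their total contribution is therefore $O(k^32^{-k(1-\gamma/2)})$, which is summable.

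(b) Every crossing is clearly an endpoint of an arch. Conversely, by the compensation formula, no jump at a positive time starts or ends exactly at $y$. Every arch contains a rational time $s$. Apply the Markov property at $s$. As $X$ enters both half-lines immediately and does not creep, the arch ends with a crossing.

For rational $0<r<s$, the law of $X_r$ is absolutely continuous. Under Lebesgue initial measure, the time reversal of $X$ on $[r,s]$ evolves as $-X$. So the arch also begins with a crossing, unless it begins at time 0. The latter occurs only for the initial mark in (i).
\end{proof}

Let $\QQ_x$ be the law of the marked path in setting (i), stopped at $T$ and with everything below level 0 discarded. Following \cite{FPRWA}, we call such a path a \emph{clade}. Its \emph{final mass} is $f_T(0)$. Put
$$A(x,r):=\mathbf E_x\big[(\zeta-r)^{\beta-1};\zeta>r\big]\big/\Gamma(\beta).$$

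\begin{lem}\label{lem:exit} Under $\QQ_x$, the final mass has law
$$K(x,dx')=\frac{\sin(\pi\beta)}\pi\Big(\frac x{x'}\Big)^\beta\frac{dx'}{x+x'}.$$
\end{lem}

\begin{proof}
By Lemma \ref{lem:cross} and \eqref{eq:green}, the density is
$$\hat\kappa\,(x')^{-\gamma}\iint\ell_x(u)G(u,v)\ell_{x'}(v)\,du\,dv=\hat\kappa\,(x')^{-\gamma}\int_0^\infty A(x,r)\hat A(x',r)\,dr.$$
For ${\rm Re}\,s=1/2$, a Beta integral and \eqref{eq:zeta} give
\begin{align*}
\int_0^\infty r^{s-1}A(x,r)\,dr&=\frac{\Gamma(s)\Gamma(1+\alpha-s)}{\Gamma(\beta+s)\Gamma(\gamma)}\,x^{s+\beta-1},\\
\int_0^\infty r^{-s}\hat A(x',r)\,dr&=\frac{\Gamma(1-s)\Gamma(\beta+s)}{\Gamma(1+\alpha-s)\Gamma(\gamma)}\,(x')^{\alpha-s}.
\end{align*}
Both decay exponentially along this line, and four Gamma factors cancel in their product. By Parseval's formula for the Mellin transform,
$$\int_0^\infty A(x,r)\hat A(x',r)\,dr=\frac{x^{\beta-1}(x')^\alpha}{\Gamma(\gamma)^2}\,\frac1{2\pi i}\int_{{\rm Re}\,s=1/2}\Gamma(s)\Gamma(1-s)\Big(\frac x{x'}\Big)^sds=\frac{x^\beta(x')^\alpha}{\Gamma(\gamma)^2(x+x')}.$$
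Multiplying by $\hat\kappa(x')^{-\gamma}$ gives the claim.
\end{proof}

For $\alpha=\beta=1/6$, this is McKean's law \cite{McKean} for the return speed of integrated Brownian motion, in the coordinates of Corollary \ref{cor:langevin}. Such exit kernels, and also \eqref{eq:discexit}, belong to the Wiener--Hopf theory of fluctuating additive functionals \cite{BRW,RogWil}. We need the joint law of the final mass and the skewer.

\begin{prop}\label{prop:clade} For all $x>0$, $y\ge0$ and almost every $x'$,
$$\QQ_x\big[\Phi(\Ss^y)\,\big|\,f_T(0)=x'\big]=e^{yU}\phi(x,x').$$
\end{prop}

\begin{proof}
The case $y=0$ is trivial. Fix $y>0$ and $c=((a_j,b_j))_{1\le j\le k}$ with $k\ge1$. Then $m_c(\Ss^y)$ is a sum over increasing $k$-tuples of arches above $y$. If an arch starts with mass $m$, its final mass $m'$ has law $K(m,\cdot)$, and
\begin{equation}\label{eq:rankone}
(m+m')m^a(m')^b\,K(m,dm')=m^{a+\beta}\,\varrho_b(dm'),\qquad\mbox{where }\varrho_b(dm'):=\frac{\sin(\pi\beta)}\pi(m')^{b-\beta}dm'.
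\end{equation}
The right-hand side is a product, so the two ends of the arch decouple. Apply Lemma \ref{lem:cross} at the $2k$ endpoints, working from right to left. We obtain
\begin{equation}\label{eq:product}
\QQ_x\big[m_c(\Ss^y);f_T(0)\in dx'\big]=I_{a_1}\prod_{j=1}^{k-1}I(b_j,a_{j+1})\ I'_{b_k}(dx'),
\end{equation}
with the following three kinds of factor.
\begin{itemize}
\item $I_a$ is the $\QQ_x$-expectation of the sum of $f_t(y)^{a+\beta}$ over the upward crossings of $y$.
\item $I(b,a)$ is the expectation of the same sum for a path that begins with a downward crossing of $y$, whose mass is integrated against $\varrho_b$. The path is stopped on passing below 0.
\item $I'_b$ is the measure of the mass with which the latter path passes below 0.
\end{itemize}

\emph{The first factor.} By Lemma \ref{lem:cross}, when $X$ is at $v<y$, the sum grows at mean rate
$$\kappa\int_0^\infty m^{a+\beta-\gamma}\ell_m(y-v)\,dm=\frac{\kappa\,\Gamma(a+1+\beta)}{\Gamma(\gamma)}(y-v)^{a-\alpha}.$$
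Integrate this against \eqref{eq:green}. Starting from $u>0$, the expected sum is
\begin{equation}\label{eq:R}
\Gamma(\gamma)\,C_a\int_0^{u\wedge y}\frac{(u-r)^{\beta-1}}{\Gamma(\beta)}\frac{(y-r)^a}{a!}\,dr,
\end{equation}
where
$$C_a:=\frac{\sin(\pi\alpha)}\pi\,\Gamma(a+1+\beta)\Gamma(a+1-\alpha)=\frac{\Gamma(1+\beta)}{\Gamma(\alpha)}\Lambda_a.$$
Note that $C_0\hat C_0=\alpha\beta$. Adding the contribution of the initial mark, we get
\begin{equation}\label{eq:I}
I_a=I_a(x,y)=\mathbf E_xZ_y^{a+\beta}+\Gamma(\gamma)\,C_a\int_0^yA(x,r)\frac{(y-r)^a}{a!}\,dr.
\end{equation}
It\^o's formula, localised away from 0 and $\infty$, gives for all $a\ge0$
$$\mathbf E_xZ_y^{a+\beta}=x^{a+\beta}+\lambda_a\int_0^y\mathbf E_x\big[Z_r^{a+\beta-1};\zeta>r\big]dr.$$
By the Markov property and \eqref{eq:zeta}, $\Gamma(\gamma)A(x,r)=\hat C_0\,\mathbf E_x[Z_r^{\beta-1};\zeta>r]$. Since $\lambda_0=-\alpha\beta$, the two integrals cancel when $a=0$, and $I_0=x^\beta$. For $a\ge1$, the relation $C_a=\lambda_aC_{a-1}$ yields $I_a(x,y)=x^{a+\beta}+\lambda_a\int_0^yI_{a-1}(x,r)\,dr$. Therefore
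\begin{equation}\label{eq:Ip}
I_a(x,y)=x^\beta p_a(x,y).
\end{equation}

\emph{The middle factors.} Under $\varrho_b$, the downward jump ends at $y-t$ with intensity
$$\int\varrho_b(dm')\,\ell_{m'}(t)\,dt=\frac{\sin(\pi\beta)}\pi\,\frac{\Gamma(b+1+\alpha)}{\Gamma(\gamma)}\,t^{b-\beta}dt.$$
For $0<r<y$, the integral of $(y-t-r)^{\beta-1}/\Gamma(\beta)$ over $0<t<y-r$ against this intensity is
$$H_b(r):=\frac{\hat C_b}{\Gamma(\gamma)}\,\frac{(y-r)^b}{b!}.$$
So \eqref{eq:R} gives
$$I(b,a)=\Gamma(\gamma)\,C_a\int_0^yH_b(r)\frac{(y-r)^a}{a!}\,dr=J_y(b,a).$$

\emph{The last factor.} The jump that crosses $y$ downwards may itself cross 0. By the symmetry of the semigroup of $Z$, this case contributes the density $\pi^{-1}\sin(\pi\beta)(x')^{-\gamma}\,\mathbf E_{x'}Z_y^{b+\alpha}$. By \eqref{eq:green} and Lemma \ref{lem:cross}, later jumps contribute $\hat\kappa\,(x')^{-\gamma}\int_0^yH_b(r)\hat A(x',r)\,dr$. Comparing the sum with \eqref{eq:I}, and using \eqref{eq:Ip} with $\alpha$ and $\beta$ exchanged, we find
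$$I'_b(dx')=\frac{\sin(\pi\beta)}\pi(x')^{-\gamma}\hat I_b(x',y)\,dx'=\frac{\sin(\pi\beta)}\pi(x')^{-\beta}\hat p_b(x',y)\,dx'.$$

Insert the three factors into \eqref{eq:product} and divide by $K(x,dx')$. The result is \eqref{eq:block}, so Lemma \ref{lem:algebra}(c) completes the proof.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:mass} and \ref{thm:skewer}}\label{sec:proofs}

We start with Theorem \ref{thm:skewer}, which identifies the skewer process and expresses the local time in terms of it.

\begin{proof}[Proof of Theorem \ref{thm:skewer}]
Fix $y\ge0$ and $\varepsilon>0$, and let the marked process run on beyond $T$. Let $[\sigma_j,\tau_j)$, $j\ge1$, be the successive arches above $y$ with $x_j:=f_{\sigma_j}(y)>\varepsilon$. By Lemma \ref{lem:regular}(a), they do not accumulate in finite time. Put $x_j':=f_{\tau_j}(y)$. Cut the marked path at level $y$ within the jumps at the times $\sigma_j$ and $\tau_j$. This gives successive pieces $W_0,V_1,W_1,V_2,\ldots$, where $V_j$ is the clade of the $j$-th arch, shifted down by $y$.

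By Lemma \ref{lem:cross} and the strong Markov property, $V_j$ has law $\QQ_{x_j}$ given the earlier pieces. The law of $W_j$ given the earlier pieces depends only on $x_j'$. Moreover, $x_j$ is determined by $W_{j-1}$ and $x_j'$ by $W_j$. Hence we have the following.
\begin{itemize}
\item[(B)] Given $\Ww:=\sigma(W_j,j\ge0)$, the clades $V_j$ are independent, with laws $\QQ_{x_j}(\,\cdot\,|\,f_T(0)=x_j')$.
\end{itemize}
During an arch, $X$ neither passes below 0 nor gains local time at 0. So the events $\{\sigma_j<T\}$ are $\Ww$-measurable, and so are the skewers $\Ss^u$, $u\le y$.

Let $\Ss_\varepsilon^{y+t}$ be the part of $\Ss^{y+t}$ that comes from the clades $V_j$ with $\sigma_j<T$. By (B), Proposition \ref{prop:clade} and the multiplicativity of $e^{tU}$,
$$\EE\big[\Phi(\Ss_\varepsilon^{y+t})\,\big|\,\Ww\big]=\prod_{j\colon\sigma_j<T}e^{tU}\phi(x_j,x_j')=e^{tU}\Phi(\Ss^y_\varepsilon).$$
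Every arch above $y+t$ lies in an arch above $y$, and the latter has positive initial mass by Lemma \ref{lem:regular}(b). Condition on $(\Ss^u)_{u\le y}$ and let $\varepsilon\downarrow0$. Monotone convergence gives
\begin{equation}\label{eq:markov}
\EE\big[\Phi(\Ss^{y+t})\,\big|\,\Ss^u,u\le y\big]=e^{tU}\Phi(\Ss^y).
\end{equation}
By \eqref{eq:Pt} and Lemma \ref{lem:determ}, the conditional law of $\Ss^{y+t}$ is $\mathsf P_t(\Ss^y,\cdot)$.

Now let $\gamma>1$, and let $N_\varepsilon(t)$ count the upward crossings of $y$ in $(0,t]$ with mass greater than $\varepsilon$. By Lemma \ref{lem:cross} and the occupation formula, its compensator is
$$R_\varepsilon(t)=\frac\kappa{\Gamma(\gamma)}\int_0^\infty u^{-\gamma}e^{-\varepsilon/u}L_t^{y-u}\,du.$$
Substituting $u=\varepsilon v$ shows that $\varepsilon^{\gamma-1}R_\varepsilon(t)\to\kappa L^y_t/(\gamma-1)$ for all $t$. As $\sup_v\EE L_t^v<\infty$, we also have $\EE R_\varepsilon(t)=O(\varepsilon^{1-\gamma})$. By Doob's inequality, $\varepsilon^{\gamma-1}\sup_{s\le t}|N_\varepsilon(s)-R_\varepsilon(s)|$ has second moment $O(\varepsilon^{\gamma-1})$. It thus tends to 0 almost surely along the sequence $\varepsilon_j^{\gamma-1}=j^{-2}$. Since $N_\varepsilon$ is monotone in $\varepsilon$, we obtain \eqref{eq:diversity}.
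\end{proof}

We turn to the total mass. Only the conditioned process needs further work.

\begin{proof}[Proof of Theorem \ref{thm:mass}]
In settings (i) and (ii), apply $\chi$ to \eqref{eq:markov}. By Lemma \ref{lem:algebra}(a) and \eqref{eq:chiPhi}, the process $M^y=\|\Ss^y\|$ is Markovian with the kernel \eqref{eq:mgf} for $\theta=0$. It is continuous by Lemma \ref{lem:regular}(a).

Consider setting (iii), and put $\vartheta:=1+\beta-\alpha$. On compact time intervals in $(0,\infty)$, the conditioned process is absolutely continuous with respect to an unconditioned one. Only such a time interval contributes to a given compact set of levels in $(0,\infty)$. So Lemma \ref{lem:regular} applies to levels $y>0$, except that there is now a last, infinite arch above $y$. Write $\sigma$ for its starting time and $x^*:=f_\sigma(y)$, so that $M^y=\|\Ss^y\|+x^*$.

\emph{Decomposition at $\sigma$.} By \eqref{eq:zeta}, $\mathbf E_x\zeta^\beta=Cx^\beta$ with $C=\Gamma(\alpha)/\Gamma(\gamma)$. Let $\QQ_x^\uparrow$ be the law of an initial mark $Z$ weighted by $\zeta^\beta/(Cx^\beta)$, followed by a marked process of law $\PP_\zeta^\uparrow$. For an upward crossing of $y$ at time $s$, let $F_s\ge0$ be a functional of the marked path up to the point where this jump reaches $y$. Let $F'\ge0$ be a functional of the remainder at $\sigma$, shifted down by $y$. For $0<u<y$, we claim that
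\begin{equation}\label{eq:last}
\EE_u^\uparrow[F_\sigma F']=Cu^{-\beta}\,\EE_u\sum_sF_s\,f_s(y)^\beta\,\QQ^\uparrow_{f_s(y)}[F'],
\end{equation}
where the sum is over the upward crossings of $y$ that the unconditioned process makes before it passes below 0. Indeed, the $h$-transform has density $(X_s/u)^\beta$ up to time $s$. The crossing is the last one with probability $((X_s-y)/X_s)^\beta$. The product is $u^{-\beta}(X_s-y)^\beta$, and Lemma \ref{lem:cross} gives \eqref{eq:last}. The same formula holds for $\QQ_x^\uparrow$, with $x^{-\beta}\QQ_x$ in place of $Cu^{-\beta}\EE_u$.

The crossings in \eqref{eq:last}, their order and their masses are determined by $\Ww$. We may therefore apply (B) on the right-hand side. Under $\PP_u^\uparrow$, remove the infinite arch and the clades $V_j$ of the finite arches. Given what remains, these pieces are independent. The $V_j$ have the laws in (B), and the infinite arch has law $\QQ_{x^*}^\uparrow$.

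\emph{The mass of the infinite arch.} The weight $f_s(y)^\beta$ in \eqref{eq:last} is the one that appeared in \eqref{eq:rankone}. So, with $x^*$ now taken at level $t$, the proof of Proposition \ref{prop:clade} gives
$$\QQ_x^\uparrow\big[m_c(\Ss^t)(x^*)^a\big]=p_{a_1}(x,t)\prod_{j=1}^kJ_t(b_j,a_{j+1}),\qquad\mbox{where }a_{k+1}:=a,\ k\ge0.$$
Introduce terminal letters $[a]$, $a\ge0$, with
$$U[a]:=\lambda_{a+1}[a+1]+\alpha\beta\,(a,0)[0]\qquad\mbox{and}\qquad\chi([a]):=z^a/a!.$$
Let $v_t$ be the series in which $c\,[a]$ has the coefficient just computed. The product rule in the proof of Lemma \ref{lem:algebra}(c) shows that $\partial_tv_t=Uv_t$. Since $\lambda_{a+1}+\alpha\beta=(a+1)(a+\vartheta)$, we have $\chi U[a]=(z^2\partial_z+\vartheta z)\chi[a]$. Together with Lemma \ref{lem:algebra}(a), this shows that $\chi(v_t)=\QQ_x^\uparrow[e^{zM^t}]$ solves
$$\partial_t\chi(v_t)=(z^2\partial_z+\vartheta z)\chi(v_t),\qquad\chi(v_0)=e^{zx}.$$
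Hence it equals \eqref{eq:mgf} with $\theta=\vartheta$.

\emph{Conclusion.} Multiply the contributions of all arches and let $\varepsilon\downarrow0$. For $0<z<1/t$, the conditional expectation of $e^{zM^{y+t}}$ given $(M^v)_{v\le y}$ is then
$$(1-tz)^{-\vartheta}\exp\big(zM^y/(1-tz)\big)$$
under $\PP_u^\uparrow$, $0<u<y$. To extend this to $\PP_0^\uparrow$, condition on the marked path up to a time $r$, on the event that it has stayed below $y$, and let $r\downarrow0$. Thus $(M^y)_{y>0}$ is a continuous Markov process with the $\BESQ(2\vartheta)$ kernel. By self-similarity, $M^y$ has the law of $yM^1$, so it tends to 0 in probability as $y\downarrow0$. It is therefore a $\BESQ_0(2\vartheta)$ process, and in particular it is continuous at $y=0$.
\end{proof}

\subsection{Consequences and open questions}\label{sec:conseq}

\begin{proof}[Proof of Corollary \ref{cor:langevin}]
By It\^o's formula, $Z':=\frac29|B|^3$ has drift $\frac23|B_t|\,dt$ and quadratic variation $2Z'_t|B_t|\,dt$. Parametrised by the distance $\int_0^t|B_s|\,ds$ travelled by $Y$, it is therefore a reflecting $\BESQ(4/3)$ process. Under the It\^o measure of this process, excursion lengths have density proportional to $t^{-4/3}$. Given its length, an excursion is a $\BESQ(8/3)$ bridge \cite{PY,PY96}.

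During each excursion of $B$, the process $Y$ is strictly monotone, and the directions are independent fair signs. So $Y$, observed at the inverse local times of $B$ at 0, is a symmetric $1/3$-stable process. Its jumps carry the marks $\frac29|B|^3$, viewed as functions of the level. The path of $B$ before its first zero provides the initial mark. Up to a linear time change, this is setting (i) with $\alpha=\beta=1/6$. Zeros of $B$ contribute nothing to the sum in the corollary, which thus equals $M^y$.
\end{proof}

Known laws for $\BESQ(0)$ now become identities for these processes. For instance, a clade with initial and final masses $x$ and $x'$ stays below $y$ with probability $e^{-(x+x')/y}$. For integrated Brownian motion, $\int_0^TB_t^4\,dt$ is $9/2$ times the area under a $\BESQ(0)$ process starting from $\frac29(B_0^3+|B_T|^3)$.

We leave three questions open.
\begin{itemize}
\item Theorem \ref{thm:skewer} represents the limit only for $\theta=0$. The cycle weights in \eqref{eq:sampling} suggest that $\theta>0$ corresponds to a Poisson ensemble of stable loops of intensity $\theta/(\alpha\beta)$.
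\item The topology in Theorem \ref{thm:limit} does not control the number of tables. For $\gamma>1$, we expect this number, rescaled, to converge to the local time \eqref{eq:diversity}.
\item The one-sided theory leads to an evolution of continuum trees \cite{FPRWAD}. We do not know which continuum structure plays this role when $\alpha,\beta<1$.
\end{itemize}

\end{document}
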